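# A short proof of the Druţu–Sapir theorem on groups acting on tree-graded spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Druţu and Sapir proved that a finitely generated group acting on a tree-graded space, with no fixed point and no invariant piece, acts non-trivially on a tree with controlled stabilizers. We give a short proof directly from the axioms. The main step is to count, at smaller and smaller scales, the translates of a single direction. The proof also gives, for all finitely generated groups, the control on arc stabilizers that Druţu and Sapir obtain for finitely presented ones.

## 1. Introduction

A geodesic metric space $(F,d)$ is *tree-graded* with respect to a cover $\mathcal P$ by closed geodesic subsets, called *pieces*, if:

- **(T1)** two distinct pieces have at most one common point;
- **(T2)** every simple geodesic triangle lies in a piece.

The definition in [DS05, DS08] also asks that $F$ be complete, which we do not need.

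Let a group $G$ act on $F$ by isometries that permute the pieces. Stabilizers of pairs, triples, arcs and tripods are pointwise. Stabilizers of pieces and of general subsets of $F$ are setwise. Arcs and tripods are non-degenerate, and an action is *non-trivial* if it has no global fixed point. Following [DS08], we use three families of subgroups.

- $\mathcal C_1(G)$ consists of those stabilizers of subsets of $F$ all of whose finitely generated subgroups stabilize a pair of distinct pieces.
- $\mathcal C_2(G)$ consists of the stabilizers of pairs of points not in a common piece.
- $\mathcal C_3(G)$ consists of the stabilizers of triples of points neither in a common piece nor on a common transversal geodesic. A geodesic is *transversal* if it meets each piece in at most one point.

Let $\ell(x,y)$ be $d(x,y)$ minus the sum of the lengths of the intersections of a geodesic $[x,y]$ with the pieces. We shall see that $\ell$ is a pseudometric. Its metric quotient $F/\ell$ is the space called $F/{\approx}$ in [DS08].

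**Theorem.** *Let a finitely generated group $G$ act by isometries on a tree-graded space $(F,\mathcal P)$, permuting the pieces. Suppose that $G$ fixes no point and stabilizes no piece. Then one of the following holds.*

**(I)** *$G$ acts non-trivially by isometries on the $\mathbb R$-tree $F/\ell$, with arc stabilizers in $\mathcal C_2(G)$ and tripod stabilizers in $\mathcal C_3(G)$.*

**(II)** *There is $x\in F$ such that every geodesic $[x,gx]$, $g\in G$, is covered by finitely many pieces. In this case $G$ acts non-trivially on a simplicial tree whose vertex stabilizers are stabilizers of pieces or of points, and whose edge stabilizers are stabilizers of pairs $(P,p)$ with $p\in P\in\mathcal P$.*

**(III)** *$G$ acts non-trivially on a simplicial tree with edge stabilizers in $\mathcal C_1(G)$.*

**(IV)** *$G$ acts non-trivially by isometries on a complete $\mathbb R$-tree with arc stabilizers in $\mathcal C_1(G)$. Moreover, every arc stabilizer stabilizes each of infinitely many pieces.*

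### Previous work

With a weaker (IV), this is the main theorem of Druţu and Sapir [DS08, Theorems 1.2 and 3.1]. Their (IV) says that arc stabilizers are locally inside $\mathcal C_1(G)$-by-abelian subgroups, that tripod stabilizers are locally inside subgroups in $\mathcal C_1(G)$, and that arc stabilizers are in $\mathcal C_1(G)$ if $G$ is finitely presented. Our (IV) implies all three assertions, since a tripod stabilizer lies in an arc stabilizer.

To my knowledge, theirs is the only earlier proof of the general theorem. It builds a transfinite sequence of tree-graded structures and identifies the resulting pretree with an $\mathbb R$-tree, using Zorn's lemma. It then applies Levitt's theorem [Le] on non-nesting actions of finitely presented groups. For a finitely generated group it does this for a sequence of finitely presented covers and takes a limit of the resulting trees, which is where the abelian extensions arise.

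Special situations have been treated by other means. Groves [Gr] handled Euclidean pieces whose stabilizers act by translations. Sisto and Viaggi [SV] handle trees graded by limits of horoballs, using among other things a limit of coned-off graphs available in their setting.

### What is new

The proof below uses no transfinite sequence, no pretrees, no form of Levitt's theorem and no presentations. It also removes the finite presentation hypothesis and the abelian extensions from (IV). The only results on trees that we quote are two textbook facts [Ch, Chapter 2]: a geodesic $0$-hyperbolic metric space is an $\mathbb R$-tree, and the completion of an $\mathbb R$-tree is an $\mathbb R$-tree.

The idea is as follows. If (II) fails, some orbit is separated by a direction that does not point into a piece. We count the translates of this direction along geodesics. Finite counts give (III). Infinite counts, taken at scale $1/n$ and normalized, give (IV). One choice of base point makes the trees in (I), (III) and (IV) non-trivial.

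Several ingredients are borrowed. Lemma 1 is basic geometry from [DS05], reproved here. The tree $F/\ell$, the way its arcs are lifted, the incidence tree in (II), and the use of cut points near a fixed point come from [DS08]. Levitt [Le] obtains isometric actions from invariant measures, and our normalized count imitates Haar's construction of such a measure [Ha]. The tree in (III) is the tree of a nested family of sets, as in [Du].

## 2. Cut points and directions

We write $[x,y]$ for any geodesic from $x$ to $y$. A set is *convex* if it contains every geodesic between two of its points. A set *separates* two points if it contains exactly one of them.

**Lemma 1.**

(a) *Pieces are convex.*

(b) *Let $\gamma,\gamma'$ be unit-speed geodesics from $x$ to $y$. If $\gamma(t)\ne\gamma'(t)$, then $\gamma$ and $\gamma'$ map an open interval around $t$ into the same piece.*

(c) *In a geodesic triangle $xyz$ there are points $x',y',z'$, lying in one piece, such that the three sides pass in order through $x,x',y',y$, through $y,y',z',z$, and through $x,x',z',z$. The points $x',y',z'$ are all equal or pairwise distinct.*

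*Proof.* A simple geodesic bigon becomes a simple triangle when we add a vertex, so it lies in a piece.

(a) A geodesic that leaves a piece $P$ and returns has a subsegment meeting $P$ exactly in its two endpoints. Together with a geodesic in $P$, this forms a simple bigon. The piece containing the bigon is $P$ by (T1), a contradiction.

(b) Both geodesics are parametrized by distance from $x$. So they form a simple bigon over the closure of each component of $\{t:\gamma(t)\neq\gamma'(t)\}$.

(c) Take all segments inside the given sides. Let $x'$ be the point of $[x,y]\cap[x,z]$ farthest from $x$. Let $y'$ be the point of $[x',y]\cap[y,z]$ farthest from $y$. Let $z'$ be the point of $[x',z]\cap[y',z]$ farthest from $z$. Any two sides of the triangle $x'y'z'$ meet only in their common vertex. So this triangle is a point or is simple, and it lies in a piece. ∎

If $[x,y]$ meets a piece $P$ in more than one point, the intersection is a segment $[p,q]$, and we say that $[x,y]$ *crosses* $P$. Removing all these open segments $(p,q)$ from $[x,y]$ leaves the set $C(x,y)$ of *cut points*. It contains $x$ and $y$, and by (T1) it contains the endpoints of all crossings.

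By Lemma 1(b) and (T1), all geodesics from $x$ to $y$ cross the same pieces during the same time intervals, and they agree outside the interiors of those intervals. Hence $C(x,y)$ and its length $\ell(x,y)$ do not depend on the geodesic. It also follows that

$$\text{an element of $G$ fixing $x$ and $y$ stabilizes each piece crossed by $[x,y]$.}\tag{1}$$

For $y\ne p$ we define the *germ of $y$ at $p$* as follows.

- If $[p,y]$ *starts in* a piece $P$, meaning that a non-degenerate initial segment lies in $P$, the germ is $P$.
- Otherwise $C(p,y)$ accumulates at $p$, and we take the germ at $p$ of the set $C(p,y)$. As usual, two sets have the same germ at $p$ if they agree in a neighbourhood of $p$.

All points of $(p,y]$ have the same germ at $p$. A *direction at $p$* is a class of points of $F\setminus\{p\}$ having the same germ at $p$. It is *thin* if that germ is not a piece.

**Lemma 2.** *We have $p\in C(y,z)$ if and only if no direction at $p$ contains both $y$ and $z$.*

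*Proof.* We may assume $p\ne y,z$. If $p\in C(y,z)$, the two halves $[p,y]$ and $[p,z]$ of $[y,z]$ meet only at $p$ and do not start in the same piece. So the germs differ.

Conversely, suppose the germs differ, and apply Lemma 1(c) to a triangle $pyz$. Since $p'\in[p,y]\cap[p,z]$, we have $p'=p$. If $p',y',z'$ were distinct, then $[p,y]$ and $[p,z]$ would start in the same piece. So $p=y'$ lies on $[y,z]$. The two halves of $[y,z]$ do not start in the same piece, so $p\in C(y,z)$. ∎

Thus a geodesic that enters or leaves a direction $D$ at $p$ passes through $p$, and a convex set missing $p$ lies in one direction at $p$. The set $D$ determines $p$, its *origin*, as the only point outside $D$ at distance $0$ from $D$.

**Lemma 3.** *In (a)–(c), let $D$ be a thin direction at $p$.*

(a) *If $y,z\in D$, then $[p,y]$ and $[p,z]$ share a point of $D$.*

(b) *Both $D$ and $F\setminus D$ are convex, and no piece meets both.*

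(c) *If $x\notin D$ and $y\in D$, then $D\cap[x,y]=(p,y]$. Hence distinct thin directions separating $x$ and $y$ induce distinct partitions of $[x,y]$ into two intervals, and at most two of them have the same origin.*

(d) *If a geodesic $[x,y]$ is not covered by finitely many pieces, then some thin direction separates $x$ and $y$.*

*Proof.* (a) The sets $C(p,y)$ and $C(p,z)$ accumulate at $p$ and agree near $p$.

(b) A geodesic with endpoints outside $D$ cannot enter $D$, since it would pass through $p$ twice. Suppose a geodesic with endpoints $y,z\in D$ leaves $D$. Then it contains $p$, but $p\notin C(y,z)$ by Lemma 2. So $[p,y]$ starts in a piece, contrary to thinness. Finally, a piece containing $y\in D$ and a point outside $D$ would contain $p$, and hence $[p,y]$. This also contradicts thinness.

(c) We have $p\in[x,y]$ and $(p,y]\subset D$, while $[x,p]$ misses $D$ by (b). The partition $\{[x,p],(p,y]\}$ determines $p$ and the part lying in $D$, so it determines $D$.

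(d) By compactness, some $p\in[x,y]$ has no neighbourhood in $[x,y]$ covered by finitely many pieces. So one half, say $[p,y]$, is non-degenerate and does not start in a piece. Then $p\in C(x,y)$, and the direction at $p$ containing $y$ is thin and misses $x$. ∎

## 3. Gauges

A *gauge* is a symmetric function $\delta:F\times F\to[0,\infty]$ such that

- $\delta(x,y)=0$ whenever $x$ and $y$ lie in a common piece;
- $\delta(x,z)=\delta(x,y)+\delta(y,z)$ whenever $y$ lies on a geodesic from $x$ to $z$.

The function $\ell$ is a $G$-invariant gauge. By Lemma 3(b), so is

$$\nu_D(x,y)=\#\{\text{distinct $G$-translates of $D$ that separate $x$ and $y$}\}$$

for every thin direction $D$.

**Lemma 4.** *A gauge $\delta$ satisfies the triangle inequality, and it is $0$-hyperbolic on every set on which it is finite. For each $x$, the sets $\{y:\delta(x,y)=0\}$ and $\{y:\delta(x,y)<\infty\}$ are convex.*

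*Proof.* In the notation of Lemma 1(c), we have $\delta(x,y)=\delta(x,x')+\delta(y,y')$, and likewise for the other two sides. This gives the triangle inequality. The convexity assertions follow, because for $w\in[y,z]$ we get
$$\delta(x,w)\le\delta(x,y)+\delta(y,z)\le2\delta(x,y)+\delta(x,z).$$

When the values are finite, the same formulas give
$$(y|z)_x:=\tfrac12\big(\delta(x,y)+\delta(x,z)-\delta(y,z)\big)=\delta(x,x').$$
Given a fourth point $w$, a triangle $xzw$ with the same side $[x,z]$ gives $x''\in[x,z]\cap[x,w]$ with $(z|w)_x=\delta(x,x'')$. Let $a$ be whichever of $x',x''$ comes first on $[x,z]$. It lies on a geodesic from $x$ to $y$ and on a geodesic from $x$ to $w$. So $\delta(y,w)\le\delta(y,a)+\delta(a,w)$ yields
$$(y|w)_x\ge\delta(x,a)=\min\{(y|z)_x,(z|w)_x\},$$
which is $0$-hyperbolicity. ∎

Suppose that $\delta$ is finite on a convex set $X$. We write $\pi:X\to X/\delta$ for the metric quotient. We call $\delta$ *continuous on $X$* if $\delta(p,w)\to0$ as $w\to p$ along any geodesic $[p,y]\subset X$.

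**Lemma 5.** *Let $\delta$ be an invariant gauge that is finite and continuous on an invariant convex set $X$. Then $X/\delta$ is an $\mathbb R$-tree. The stabilizer of any arc equals the stabilizer of two distinct points $a,b\in X$ such that $[a,b]$ does not start in a piece. In particular it is in $\mathcal C_2(G)$. The stabilizer of any tripod is in $\mathcal C_3(G)$.*

*Proof.* By additivity and continuity, $\pi$ maps geodesics onto geodesics. So $X/\delta$ is geodesic and $0$-hyperbolic, hence an $\mathbb R$-tree.

Let $u\ne v$ in $X/\delta$. Take a geodesic $[x,y]$ from $\pi^{-1}(u)$ to $\pi^{-1}(v)$, and let $a$ be its last point in $\pi^{-1}(u)$, which exists by continuity. Since $\delta(a,\cdot)>0$ on $(a,y]$, the direction $D$ at $a$ containing $y$ is thin. By Lemma 3(a), $\delta(a,\cdot)>0$ on all of $D$, so $D$ misses $\pi^{-1}(u)$. On the other hand, $D$ contains the convex set $\pi^{-1}(v)$.

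By Lemma 3(c), every geodesic from $\pi^{-1}(u)$ to $\pi^{-1}(v)$ therefore has $a$ as its last point in $\pi^{-1}(u)$. So $e(u,v):=a$ depends only on $(u,v)$. The map $e$ is equivariant, and $\pi(e(u,v))=u$.

Consequently the arc $[u,v]$ has the same stabilizer as the pair $a=e(u,v)$, $b=e(v,u)$. Since $b\in D$, the geodesic $[a,b]$ does not start in a piece. Likewise, a tripod with ends $u,v,w$ has the same stabilizer as the triple $e(u,v),e(v,w),e(w,u)$. These points project to $u,v,w$, so they lie neither in one piece nor on one geodesic. ∎

## 4. Choosing a base point

From now on $G$ satisfies the hypotheses of the Theorem, and $S$ is a finite generating set. Call $o\in F$ *central* if the orbit $Go$ meets two different directions at $o$.

**Lemma 6.** *If there is no central point, then there is $x\in F$ such that, for each $g\in G$, the points $x$ and $gx$ lie in a common piece.*

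*Proof.* For each $q\in F$, the non-empty set $Gq\setminus\{q\}$ lies in a single direction $D_q$ at $q$. Clearly $gD_q=D_{gq}$. We claim:

$$\text{if }y\notin D_q\text{ and }gq\ne q,\ \text{ then }\ gy\in D_q\ \text{ and }\ d(y,gy)=d(q,gq)+2d(y,q).\tag{2}$$

Indeed, $D_{gq}$ contains $q$ but not $gy$, so $gq$ lies on $(q,gy]$. Hence $gy\in D_q$, and so $q$ lies on $[y,gy]$. Thus $d(y,gy)=d(y,q)+d(q,gq)+d(gq,gy)$, which proves (2).

Fix $x_0\in F$ and geodesics $[x_0,sx_0]$ for $s\in S$. Let $x$ minimize
$$f(y)=\sum_{s\in S}d(y,sy)$$
on the compact set $K=\bigcup_{s\in S}[x_0,sx_0]$.

Suppose that $x$ and $gx$ lie in no common piece. Then $C(x,gx)$ contains a point $q\ne x,gx$. By Lemma 2, one of $x,gx$ is outside $D_q$. Replacing $q$ by $g^{-1}q$ if necessary, we obtain $q\ne x$ with $x\notin D_q$.

Some $s\in S$ moves $q$, so (2) gives $f(q)<f(x)$. Also by (2), one of $x_0,sx_0$ lies in $D_q$. Thus $K$ meets both $D_q$ and its complement. As $K$ is a union of geodesics issuing from $x_0$, it contains $q$. This contradicts the choice of $x$. ∎

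**Lemma 7.** *If $o$ is central, then an invariant gauge $\delta$ that is bounded on $Go$ vanishes on $Go$.*

*Proof.* Let $\Delta=\sup_{w\in Go}\delta(o,w)<\infty$. This is also the $\delta$-diameter of $Go$. Suppose that
$$A=\{y\in Go:\delta(o,y)>0\}$$
is non-empty. Given $y,z\in A$, choose $w\in Go$ with $\delta(o,w)>\Delta-\min\{\delta(o,y),\delta(o,z)\}$. By additivity, $o$ lies on no geodesic from $w$ to $y$ or to $z$. So $y,w,z$ lie in one direction at $o$. Hence all of $A$ lies in one direction $D$ at $o$.

As $o$ is central, there is $h\in G$ with $ho\notin D\cup\{o\}$. Then $\delta(o,ho)=0$, so $hA=A$, and therefore $d(ho,A)=d(o,A)$. But every geodesic from $ho$ to $A$ passes through $o$, so
$$d(ho,A)=d(ho,o)+d(o,A)>d(o,A).$$
This is a contradiction. ∎

## 5. Proof of the Theorem

### Step 1. Finitely many pieces: case (II)

Suppose there is $x\in F$ such that every geodesic $[x,gx]$ is covered by finitely many pieces. Consider the bipartite graph with vertex set $F\sqcup\mathcal P$ in which $p$ is joined to $P$ when $p\in P$.

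This graph is a forest. Otherwise take a shortest circuit $p_0,P_1,p_1,\dots,P_n,p_n=p_0$, where $n\geq 2$. For $1<i<n$ the piece $P_i$ misses $p_0$ by minimality, so it lies in one direction at $p_0$. Hence $p_1$ and $p_{n-1}$ have the same germ at $p_0$. But these germs are the distinct pieces $P_1$ and $P_n$.

Since $[x,gx]$ is connected and pieces are closed, a finite cover of $[x,gx]$ by pieces contains a chain of pieces from $x$ to $gx$. So the component of $x$ contains $Gx$ and is a $G$-invariant tree. The action preserves the bipartition and, by hypothesis, fixes no vertex. It is therefore non-trivial, and its stabilizers are those listed in (II).

**From now on assume that there is no such $x$.** By Lemma 6 there is a central point $o$. Let $X$ be the smallest convex set containing $Go$. It is $G$-invariant. Lemmas 4 and 7 give the following for every invariant gauge $\delta$.

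- **(A)** If $\delta(o,so)<\infty$ for all $s\in S$, then $\delta$ is finite on $X$.
- **(B)** If $\delta$ is not identically zero on $X$, then it is unbounded on $Go$.

### Step 2. Cut points of positive length: case (I)

The gauge $\ell\le d$ is finite and continuous on $F$. If $\ell$ is not identically zero on $X$, then the action on $F/\ell$ has unbounded orbits by (B). Lemma 5, applied to $F$, gives (I).

**From now on assume that $\ell=0$ on $X$.** Then:

- **(C)** If $a\neq b$ lie in $X$ and $[a,b]$ does not start in a piece, then $[a,b]$ crosses infinitely many pieces.

Indeed, otherwise an initial segment of $[a,b]$ would consist of cut points, giving $\ell(a,b)>0$.

### Step 3. A finite count: case (III)

Suppose that some thin direction $D$ separates two points of $X$ and satisfies $\nu_D(o,so)<\infty$ for all $s\in S$. Write $\nu=\nu_D$. It is finite on $X$ by (A). Let $\Gamma$ be the graph with vertex set $X/\nu$ in which vertices at $\nu$-distance $1$ are adjacent. Label each edge by the unique translate of $D$ that separates its ends.

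*The graph $\Gamma$ is connected.* For $x,y\in X$, the finitely many translates separating $x$ and $y$ cut $[x,y]$ in distinct ways, by Lemma 3(c). Choosing a point between each two consecutive cuts gives an edge path from $\pi(x)$ to $\pi(y)$.

*Distinct edges have distinct labels.* Suppose that $\nu(x,y)=\nu(x',y')=1$, with $y,y'\in D$ and $x,x'\notin D$. Let $p$ be the origin of $D$. By Lemma 3(a,c), both $[x,y]$ and $[x',y']$ pass through $p$ and then through a common point $w\in D$. Since $\nu(p,w)\ge1$, additivity gives $\pi(x)=\pi(p)=\pi(x')$ and $\pi(y)=\pi(w)=\pi(y')$. The same argument applies to every translate of $D$.

A circuit would use each label an even number of times, so $\Gamma$ is a tree. An element stabilizing a label stabilizes its edge and cannot exchange the two ends. Hence the edge stabilizers are conjugates of $\operatorname{Stab}(D)$. The action is non-trivial by (B), since the graph distance is at least $\nu$.

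It remains to show that $\operatorname{Stab}(D)\in\mathcal C_1(G)$. It is the stabilizer of a subset of $F$. Choose $y\in D\cap X$, and note that the origin $p$ lies in $X$ by convexity. If $gD=D$, then $gp=p$, and the sets $C(p,y)$ and $gC(p,y)=C(p,gy)$ agree near $p$. A point of $C(p,y)$ is determined by its distance from $p$, so $g$ fixes all points of $C(p,y)$ close enough to $p$.

A finitely generated subgroup of $\operatorname{Stab}(D)$ therefore fixes $p$ and some point $w\in(p,y]$. By (1) and (C), it stabilizes each of the infinitely many pieces crossed by $[p,w]$. This proves (III).

### Step 4. An infinite count: case (IV)

In the remaining case the following holds.

- **(D)** For every thin direction $E$ separating two points of $X$, there is $s\in S$ with $\nu_E(o,so)=\infty$.

Since Step 1 does not apply, some geodesic $[o,go]$ is not covered by finitely many pieces. By Lemma 3(d), a thin direction $D$ separates $o$ and $go$. Fix such a $D$.

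*Construction of a gauge.* Let $B(x,y)$ be the set of origins of the translates of $D$ that separate $x$ and $y$. It lies on every geodesic $[x,y]$. Put
$$N_n(x,y)=\max\{|Z| : Z\subset B(x,y),\ \text{distinct points of $Z$ are at distance at least } 1/n\}.$$
The function $N_n$ is finite, symmetric and invariant, and it vanishes on pairs in a common piece. If $y\in[x,z]$, then $B(x,z)=B(x,y)\cup B(y,z)$ by Lemma 3(b). Hence

$$N_n(x,z)\ \le\ N_n(x,y)+N_n(y,z)\ \le\ N_n(x,z)+1.\tag{3}$$

For the second inequality, take optimal subsets of $B(x,y)$ and $B(y,z)$. Delete from the first its point nearest to $y$, if it has one, and take the union.

By (D) and Lemma 3(c), some $B(o,so)$ is infinite. Therefore
$$\lambda_n=\sum_{s\in S}N_n(o,so)\longrightarrow\infty.$$
Fix a non-principal ultrafilter $\omega$ on $\mathbb N$ and define
$$\delta(x,y)=\lim_\omega\frac{N_n(x,y)}{\lambda_n}\in[0,\infty].$$
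By (3), $\delta$ is an invariant gauge, and $\sum_{s\in S}\delta(o,so)=1$. By (A) and (B), it is finite on $X$ and unbounded on $Go$.

*The gauge $\delta$ is continuous on $X$.* Otherwise there are distinct $p,y\in X$ and $c>0$ with $\delta(p,\cdot)\ge c$ on $(p,y]$. The direction $E$ at $p$ containing $y$ is then thin, and it separates $p$ and $y$. By Lemma 3(a), $\delta(p,\cdot)\ge c$ on all of $E$.

Suppose that $k$ distinct translates of $E$ separate $o$ and $so$, where $s\in S$. For each of them, take a short subsegment of $[o,so]$ running from its origin into it. By Lemma 3(c), these $k$ segments can be chosen with disjoint interiors. Each has $\delta$-length at least $c$, so $kc\le\delta(o,so)\le1$. Thus $\nu_E(o,so)\le 1/c$ for all $s\in S$, contradicting (D).

*The tree and its stabilizers.* By Lemma 5, $T=X/\delta$ is an $\mathbb R$-tree. The group $G$ acts by isometries on its completion $\overline T$ with unbounded orbits, hence non-trivially.

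Let $H$ be the stabilizer of an arc $J\subset\overline T$. Approximating the endpoints of $J$ by points of the subtree $T$ shows that the interior $J^\circ$ lies in $T$. So $H$ fixes an arc of $T$. By Lemma 5, it fixes distinct points $a,b\in X$ such that $[a,b]$ does not start in a piece. By (1) and (C), $H$ stabilizes each of infinitely many pieces.

Finally, choose $m\in J^\circ$ other than the midpoint of $J$. An isometry of $\overline T$ preserves $J^\circ\setminus\{m\}$ if and only if it fixes $J$ pointwise. Since $\pi:X\to T$ is equivariant and onto, $H$ is exactly the stabilizer of the subset $\pi^{-1}(J^\circ\setminus\{m\})$ of $F$. Hence $H\in\mathcal C_1(G)$. This proves (IV) and completes the proof of the Theorem. ∎
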